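\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\def\PP{\mathbf P}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\FF{\mathbb F}
\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cX{\mathcal X}\def\cZ{\mathcal Z}
\def\KK{\mathrm{Kum}^2(A)}\def\KN{\mathrm{Kum}^{2,3}(A)}\def\KU{\mathrm{Kum}^1(A)}
\def\Br{\mathrm{Br}_5}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\HH}{H}\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}[1]{\langle #1\rangle}

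\title{Zero loci of a trivector in nine variables:\\ Kummer fourfolds and Calabi--Yau sevenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A general alternating trivector in nine variables defines an abelian surface. Benedetti, Manivel and Tanturri recovered its Kummer fourfold, its Hilbert square and its nested Kummer fourfold as zero loci of the trivector in three flag varieties. We extend this to every stable trivector over every field, and show that stability cannot be dropped. We then consider all the zero loci that a stable complex trivector defines in all flag varieties, and classify those with trivial canonical bundle. Apart from abelian varieties, they are the Kummer fourfold, the Hilbert square, and three mutually birational Calabi--Yau sevenfolds.
\end{abstract}

\section{Introduction}

The Jacobian of a genus two curve, embedded in $\PP^8$, is the singular locus of the Coble cubic. Gruson, Sam and Weyman \cite{GSW,GS} showed that both varieties are Pfaffian loci of an alternating trivector $\omega\in\wedge^3V_9$. Rains and Sam \cite{RS} proved that, over any field, the Pfaffian surface $A\subset\PP(V_9^\vee)$ is a torsor under an abelian surface exactly when $\omega$ is stable; see also \cite{FR}.

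The trivector defines many other varieties. On a flag variety $F$ of $V_9$, it induces a section of every homogeneous quotient of the trivial bundle $\wedge^3V_9$. We call the zero schemes of these sections the \emph{zero loci of $\omega$}; they are Hessenberg varieties in the sense of \cite{GKM}. Write $\cU_{abc}=\cU_a\wedge\cU_b\wedge\cU_c$, where $\cU_i$ is the tautological bundle of rank $i$, and consider the following four zero loci.
\[
\begin{array}{lll}\toprule
&\text{flag variety}&\text{quotient of $\wedge^3V_9$ by}\\ \midrule
Z&F(1,3,6,V_9)&\cU_{199}+\cU_{369}+\cU_{666}\\
T&F(1,5,7,V_9)&\cU_{199}+\cU_{559}+\cU_{777}\\
X&F(1,3,5,6,7,V_9)&\cU_{199}+\cU_{359}+\cU_{367}+\cU_{666}\\
Y_1&F(1,2,3,5,7,8,V_9)&\cU_{179}+\cU_{278}+\cU_{359}+\cU_{377}+\cU_{557}\\ \bottomrule
\end{array}
\]
For a general complex trivector, Benedetti, Manivel and Tanturri \cite{BMT} identified $Z,T,X$ with the Kummer fourfold $\KK$, the Hilbert scheme $\Hilb^2(A)$ and the nested Kummer fourfold $\KN$. Since then, a moduli space of rank three bundles has been obtained from $\omega$ \cite{BBFM}, two singular projective models of $\KK$ have been described for all complex Jacobians \cite{ABGR}, and a locally complete family of fourfolds of Kummer type has been constructed \cite{GRS}.

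In this paper we ask for which trivectors the theorem of \cite{BMT} holds, and which varieties with trivial canonical bundle its construction can produce. The first question is answered in Section \ref{secKummer}, by extending the isomorphisms of \cite{BMT} over the integers.

\begin{thmA}
Let $\omega\in\wedge^3V_9$ be a trivector over a field of arbitrary characteristic. If $\omega$ is stable, there are isomorphisms of schemes
\[Z\simeq\KK,\qquad T\simeq\Hilb^2(A),\qquad X\simeq\KN.\]
If $\omega$ is not stable, none of $Z,T,X$ is a smooth fourfold.
\end{thmA}

Our main result concerns the second question. It involves $Y_1$ and two similar loci $Y_2,Y_3$, defined in Section \ref{secCY}, which seem to be new.

\begin{thmB}
Let $\omega$ be a stable complex trivector.
\begin{itemize}
\item The zero loci $Y_1,Y_2,Y_3$ are mutually birational Calabi--Yau sevenfolds: they are smooth and simply connected, with trivial canonical bundle and $h^{p,0}=0$ for $0<p<7$.
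\item Let $Y$ be a positive dimensional connected component of any zero locus of $\omega$, in any flag variety of $V_9$. If $Y$ has trivial canonical bundle and is not an abelian variety, it is isomorphic to
\[\KK,\quad \Hilb^2(A),\quad Y_1,\quad Y_2\quad\text{or}\quad Y_3.\]
If $Y$ is an abelian variety, it is isomorphic to $A$ or $A\times A$.
\end{itemize}
\end{thmB}

In particular, $\KK$ is the only hyper-K\"ahler manifold among the zero loci, and neither $\mathrm{Kum}^n(A)$ nor $\Hilb^n(A)$ occurs for $n\ge3$. One point is left open. The surface $A$ is a zero locus, and so is the blow-up of $A\times A$ along the diagonal, but we do not know whether $A\times A$ itself is one.

The proof of Theorem B, in Section \ref{secClass}, has two parts. Zero loci with holomorphic one-forms are controlled by a cubic relation in their monodromy, established in Section \ref{secMon}. Hecke relations of this kind go back to Grinberg \cite{Gr}; see \cite{CVX} for Hessenberg varieties of a symmetric pair, and \cite{Xu} for exceptional gradings. The other zero loci contain many lines, and the vanishing of the canonical class on these lines leaves very few possibilities.

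\section{Classical facts}\label{secFacts}

\subsection{Stable trivectors}

We view $\omega$ as an alternating form on $W=V_9^\vee$, and denote by $\omega_w$ its contraction with $w\in W$. It is \emph{stable} if its $SL_9$-orbit is closed and its stabilizer is finite.

\begin{theorem}[{\cite[\S\S2--3]{RS}}]\label{RS}
Over any field, $\omega$ is not stable if and only if $\omega(W_3,W_3,W)=0$ for some three-dimensional $W_3\subset W$ defined over the algebraic closure. If $\omega$ is stable, then $\omega_w$ has rank at least four for all $w\ne0$, and the Pfaffian scheme $A\subset\PP(W)$ where the rank is four is a torsor under an abelian surface $J$.
\end{theorem}

We will often use that $A$ contains no rational curve, and that $[w]\in A$ as soon as $\omega_w$ has rank at most two on a hyperplane, or vanishes on a subspace of codimension two.

Over $\CC$, let $U\subset\wedge^3V_9$ be the stable locus. We need the following facts \cite{VE,RS,RT}.
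\begin{itemize}
\item In $\mathfrak e_8=\wedge^3W\oplus\mathfrak{sl}_9\oplus\wedge^3V_9$, stable trivectors are regular semisimple.
\item The complement of $U$ is an irreducible hypersurface $\{\Delta=0\}$. On the Cartan subspace $\mathfrak c$ spanned by
\[e_{123}+e_{456}+e_{789},\ \ e_{147}+e_{258}+e_{369},\ \ e_{159}+e_{267}+e_{348},\ \ e_{168}+e_{249}+e_{357},\]
$\Delta$ is the product of the cubes of forty distinct linear forms. One of them defines the span $\mathfrak c'$ of the last three vectors. The centralizer in $\wedge^3V_9$ of a general element of $\mathfrak c'$ is $\mathfrak c'\oplus\langle e_{123},e_{456},e_{789}\rangle$.
\item The quotient $U/SL_9$ is the space of quintics $f=x^5+c_{12}x^3+\dots+c_{30}$ with distinct roots, $\Delta$ is the discriminant of $f$, and $J$ is the Jacobian of $y^2=f(x)$. The stabilizer of $\omega\in U$ is a Heisenberg group acting irreducibly on $W$. Its image in $PGL_9$ is $J[3]$, which acts on $A$ by translations.
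\item The following trivector is stable. Up to sign and reversal of the basis, it is the normal form of \cite{RS} for the curve $x^2+z^5+1=0$:
\begin{equation}\label{normal}
e_{149}+e_{168}+e_{239}+e_{258}+e_{267}+e_{348}+e_{357}+e_{456}+e_{789}.
\end{equation}
\end{itemize}

\subsection{The braid group}\label{braid}

The fundamental group of $U/SL_9$ is the braid group $\Br$. Its standard generators are all conjugate, and we denote by $\sigma$ any element of their conjugacy class. They act on $\HH_1(J,\ZZ)$ by transvections $1+\nu_{v_i}$, where $\nu_v=\langle\cdot,v\rangle v$ and $v_1,\dots,v_4$ is a basis formed by a chain of vanishing cycles. Modulo three, they generate $Sp_4(\FF_3)$. Products of the $\nu_{v_i}$ yield all the maps $\langle\cdot,v_j\rangle v_i$, so $\Br$ generates the whole ring $\mathrm{End}\,\HH_1(J,\ZZ)$.

Let $P_i\subset\HH^i(J,\QQ)$ be the primitive cohomology, for $i=0,1,2$. These are absolutely irreducible representations of $\Br$ on which $(\sigma-1)^2=0$. There is no other one: this relation defines the Hecke algebra of $S_5$ at $q=-1$, whose simple modules are indexed by the three $2$-regular partitions of $5$ \cite{DJ}.

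\section{The zero loci}

\subsection{Ideals of triples}

From now on we work with flags in $W$, through $W_i=V_{9-i}^\perp$. The \emph{steps} of a flag variety $F$ are the dimensions $k\in\{1,\dots,8\}$ of the subspaces $W_k$ that it parametrizes. They cut $\{1,\dots,9\}$ into intervals, the \emph{blocks}.

Order the triples $abc$, with $1\le a<b<c\le9$, componentwise. An \emph{ideal} is a downward closed set of triples, and $\id{\cdots}$ denotes the ideal generated by a list. Homogeneous subbundles of $\wedge^3W\otimes\cO_F$ correspond to ideals $N$ which are invariant under the permutations of each block. The associated zero locus $Z_F(N)$ is defined by
\[\omega(W_a,W_b,W_c)=0\quad\text{for all }abc\in N,\]
these conditions being imposed on any complete flag refining the given one.

Let $d_i$ be the number of triples of $N$ containing $i$, and $s_k$ the transposition of $k$ and $k+1$. Then $m_k=d_k-d_{k+1}$ is the number of $\beta\in N$ such that $s_k\beta\notin N$. We write $Z(N)$ when the steps are exactly the integers $k$ with $m_k>0$. For example,
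\[Z=Z\id{238,356},\qquad T=Z\id{248},\qquad X=Z\id{248,356}.\]

\begin{lemma}\label{forbidden}
If $\omega$ is stable and $Z_F(N)\neq\emptyset$, then $N$ contains none of
\[239,\quad456,\quad169,\quad178,\quad258,\quad267,\quad348,\quad357.\]
Hence every triple of $N$, except possibly $159$ and $168$, has sum at most $14$.
\end{lemma}

\begin{proof}
Theorem \ref{RS} excludes $239$. It also excludes $169$ and $178$, for which $\omega_w$ has rank at most two when $w\in W_1$. If $\omega$ vanishes on $W_6$, a one-parameter subgroup with weights $(1^6,(-2)^3)$ shows that it is not stable.

In the other cases $A$ would contain a rational curve. For $258$ and $267$, it is $\PP(W_2)$. For $348$, it is a conic in $\PP(W_3)$ along which $\omega_w$ is degenerate on $W_8/W_4$. For $357$, it is a line in $\PP(W_3)$ along which $\omega_w$ vanishes on $W_7/W_5$.
\end{proof}

\subsection{Smoothness and canonical class}

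Here the base field is $\CC$. The universal zero locus $\cZ_N\subset F\times\wedge^3V_9$ is a vector bundle over $F$. Let $\pi$ be its projection to $\wedge^3V_9$. The next argument is essentially that of \cite{GKM}.

\begin{proposition}\label{smooth}
Suppose that $Z_F(N)\ne\emptyset$ for some stable trivector. Then every $\xi\in\wedge^3W$ that annihilates the image of $d\pi$ at some point lies in the null cone. Moreover, $\pi$ is smooth and surjective over $U$, with fibers of dimension $\dim F-|N|$.
\end{proposition}

\begin{proof}
The image of $d\pi$ contains a fiber of $\cZ_N\to F$. So in an adapted basis, $\xi$ is a combination of the $w_a\wedge w_b\wedge w_c$ with $abc\in N$. Give $w_1$ the weight $-44$, and $w_i$ the weight $9(i-5)+1$ for $i>1$. These weights add up to zero, and by Lemma \ref{forbidden} all triples of $N$ have negative weight. Hence $\xi$ is in the null cone.

The image of $d\pi$ also contains $\mathfrak{sl}_9\cdot\omega$, so $\xi$ commutes with $\omega$ in $\mathfrak e_8$. If $\omega$ is stable, $\xi$ is therefore semisimple, hence zero. Being proper and smooth over $U$, the map $\pi$ is surjective.
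\end{proof}

Let $H_k=c_1(W_k^\vee)$, and let $\bar\imath$ be the midpoint of the block containing $i$. By adjunction, the canonical class of $Z_F(N)$ is
\begin{equation}\label{canonical}
K=\sum_k\kappa_kH_k,\qquad\text{where}\quad\kappa_k=\gamma_k-\gamma_{k+1},\quad\gamma_i=d_i+2\bar\imath.
\end{equation}
If $k$ is a step separating blocks of sizes $b$ and $b'$, then $\kappa_k=m_k-b-b'$. Otherwise $\kappa_k=m_k=0$.

\begin{lemma}\label{forget}
Let $\omega$ be stable, and let $k$ be a step separating two blocks of size one. Suppose that there is exactly one $\beta\in N$ with $s_k\beta\notin N$. Then forgetting $W_k$ gives a birational morphism from $Z_F(N)$ to $Z_{F'}(N\setminus\{\beta\})$. It is an isomorphism if $s_k\beta$ is $239$ or $456$.
\end{lemma}

\begin{proof}
Each fiber is defined by one linear equation on $\PP(W_{k+1}/W_{k-1})$. This equation is trivial exactly along $Z_{F'}(N\cup\{s_k\beta\})$, which is empty or of codimension two by Proposition \ref{smooth}. In the two special cases it is empty by Lemma \ref{forbidden}.
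\end{proof}

\section{The Kummer geometry of a stable trivector}\label{secKummer}

In this section we prove Theorem A. Let $U_\ZZ\subset\mathbf A^{84}_\ZZ$ be the open subscheme of stable trivectors, and $\cA,\cZ,\cT,\cX$ the universal versions of $A,Z,T,X$ over it. All four are integral and smooth over $\ZZ$. By Theorem \ref{RS}, $\cA$ is smooth over $U_\ZZ$, and is a torsor under an abelian scheme. The sum morphism maps $\Hilb^3(\cA/U_\ZZ)$ to the torsor $\cA_3$ of zero-cycles of degree three. Our Kummer fourfolds will be scheme-theoretic fibers over a section of $\cA_3$.

\subsection{The Hilbert scheme}

At a point of $\cT$, the Pfaffian of $\omega_w$ on $W_8/W_4$ is a quadratic form in $w\in W_2$. Its zeros lie on $A$, so it is not identically zero. We get a flat family of length two subschemes of $\PP(W)$. By \cite[\S5]{BMT}, over the generic point of $U_\ZZ$ this family lies in $\cA$ and identifies $T$ with $\Hilb^2(A)$. By flatness it lies in $\cA$ everywhere, and defines a proper birational morphism
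\[\eta:\cT\longrightarrow\cH=\Hilb^2(\cA/U_\ZZ).\]
Both schemes are smooth over $\ZZ$, with trivial canonical bundle. For $\cT$, this is because $m_2,m_4,m_8=4,6,5$ and the blocks have sizes $2,2,4,1$. The canonical bundle of $\cH$ is trivial on the generic fiber, so it comes from $U_\ZZ$, whose Picard group is trivial.

The Jacobian of $\eta$ is thus a regular function, necessarily pulled back from $\cH$. It is invertible wherever $\eta$ is an isomorphism, hence off a subset of codimension two of $\cH$, hence everywhere. So $\eta$ is \'etale, and is an isomorphism.

\subsection{The Kummer fourfolds}

At a point of $\cZ$, consider the subscheme $\zeta\subset\PP(W_3)$ where the pairing induced by $\omega_w$ between $W_6/W_3$ and $W_8/W_6$ has rank at most one. At its points $\omega_w$ has rank at most two on $W_8$, so they lie on $A$. Since $\zeta$ is cut out by conics and contains no rational curve, it is finite. By the Hilbert--Burch theorem it has length three, it is not contained in a line, and it varies in a flat family. As above, we get a morphism $\cZ\to\Hilb^3(\cA/U_\ZZ)$.

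By \cite[\S5]{BMT}, over the generic point this is an isomorphism onto a fiber of the sum morphism. The resulting rational section of $\cA_3$ extends to the regular scheme $U_\ZZ$, by \cite[8.4, Corollary 6]{BLR}. If $\cK$ denotes its preimage in the Hilbert scheme, we obtain a proper morphism $\varphi:\cZ\to\cK$.

The scheme $\cK$ is integral and normal. Indeed, the sum morphism is flat, since translations act transitively on the geometric fibers of $\cA_3$. So $\cK$ is flat over $U_\ZZ$, and its fibers are local complete intersections of dimension four. The sum morphism is smooth at every subscheme with an isolated reduced point. The remaining subschemes are punctual, and form a surface in each fiber of $\cK$. The fibers are therefore normal, and the claim follows.

The morphism $\varphi$ is finite. Indeed, $\zeta$ spans $\PP(W_3)$, and $W_3$ determines the line $W_8^\perp=\omega(W_3,W_3,\cdot)$ by Theorem \ref{RS}. Moreover, $\omega$ never vanishes on $W_6$ by Lemma \ref{forbidden}, so it trivializes $\det(W_6/W_3)$. The Pl\"ucker bundles of $W_3,W_6,W_8$ thus have degree zero on any curve contracted by $\varphi$, and there is no such curve. Being finite and birational onto a normal scheme, $\varphi$ is an isomorphism.

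The nested Hilbert scheme $\Hilb^{2,3}(\cA/U_\ZZ)$ is the blow-up of $\cH\times_{U_\ZZ}\cA$ along the universal subscheme, so it is smooth over $U_\ZZ$. Its sum morphism is again flat. Hence the relative nested Kummer fourfold is flat over $U_\ZZ$, and is the closure of its generic fiber in $\cK\times_{U_\ZZ}\cH$. Likewise, $\cX$ is the closure of its generic fiber in $\cZ\times_{U_\ZZ}\cT$. The generic fibers agree by \cite[\S5]{BMT}, so the two schemes agree. Base change gives the three isomorphisms of Theorem A.

\subsection{Non-stable trivectors}

Fix one of $Z,T,X$, and let $U'\subset\mathbf A^{84}_\ZZ$ be the open set over which it is smooth of dimension four. By Theorem \ref{RS}, the non-stable locus is the image of a vector bundle over a Grassmannian over $\ZZ$. It is therefore irreducible, with generic point of characteristic zero.

If $U'$ met this locus, the complement of $U'_\CC$ would have codimension at least two, and $U'_\CC$ would be simply connected. By the global invariant cycle theorem \cite{De}, all the cohomology of the zero locus would come from $\cZ_N$, hence from the flag variety. This is absurd, since $Z,T,X$ carry non-zero holomorphic two-forms. Theorem A is proved.\qed

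\section{Monodromy}\label{secMon}

From now on the base field is $\CC$ and $\omega$ is stable. By Proposition \ref{smooth}, the cohomology of a non-empty zero locus $Y=Z_F(N)$ forms a local system on $U$. Its $J[3]$-invariant part descends to $U/SL_9$, and is thus a representation of $\Br$.

\begin{proposition}\label{monodromy}
\begin{enumerate}
\item The monodromy invariant classes in $\HH^*(Y,\QQ)$ come from $F$.
\item On $\HH^*(Y,\QQ)^{J[3]}$, we have $(\sigma-1)^3=0$.
\item If $Y$ carries a non-zero holomorphic form of positive degree, it is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement is the global invariant cycle theorem.

For the second one, let $\omega_0\in\mathfrak c'$ be general. It is semisimple, so its centralizer
\[\{\omega'+xe_{123}+ye_{456}+ze_{789}\ :\ \omega'\in\mathfrak c'\}\]
is a transversal slice to its orbit. Consider the torus which multiplies $\langle e_1,e_2,e_3\rangle$, $\langle e_4,e_5,e_6\rangle$, $\langle e_7,e_8,e_9\rangle$ by scalars $(t_1,t_2,t_3)$ with product one. It fixes $\mathfrak c'$, and multiplies $x,y,z$ by $t_1^3,t_2^3,t_3^3$. On the slice, $\Delta$ is thus a function of $\omega'$ and $xyz$. Its restriction to $\mathfrak c$ shows that it is $xyz$ times a unit near $\omega_0$. So $\{\Delta=0\}$ has three transversal branches at $\omega_0$. Let $\tau_x,\tau_y,\tau_z$ be the corresponding commuting monodromies. We claim that
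\begin{equation}\label{cubic}
(\tau_x-1)(\tau_y-1)(\tau_z-1)=0\quad\text{on }\HH^*(Y,\CC).
\end{equation}

By the description of perverse sheaves along a normal crossing divisor \cite{GGM}, this product is non-zero on a local system exactly when the characteristic variety of its intersection complex contains the conormal bundle of the triple locus. By the decomposition theorem, our intersection complexes are shifted summands of $R\pi_*\CC$. By Proposition \ref{smooth}, their characteristic varieties only contain covectors from the null cone. But $w_{123}+w_{456}+w_{789}$, in the dual basis, is conormal to the triple locus at $\omega_0$, and it is semisimple and non-zero. This proves \eqref{cubic}.

Now move a stable point of the slice by the two paths $(e^{2\pi is/3},e^{-2\pi is/3},1)$ and $(1,e^{2\pi is/3},e^{-2\pi is/3})$ of the torus, for $0\le s\le1$. We get two loops, with monodromies $\tau_x\tau_y^{-1}$ and $\tau_y\tau_z^{-1}$. The endpoints of the two paths define the same non-trivial element $a\in J[3]\subset PGL_9$. Hence $\tau_x=a\tau_y=a^2\tau_z$. By \eqref{cubic}, we have $(\tau_z-1)^3=0$ on the invariants of $a$, and $\tau_z^3=1$ on its other eigenspaces. This gives the second statement.

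A unipotent permutation is trivial. So $\Br$ acts trivially on the set of $J[3]$-orbits of components of $Y$. Since $\cZ_N$ is irreducible, there is only one orbit. The stabilizer of a component is a monodromy invariant subgroup of $J[3]$, so it is trivial if $Y$ is disconnected. In that case
\[\HH^*(Y)=\HH^0(Y)\otimes\HH^*(Y)^{J[3]},\]
where $\HH^0(Y)$ is the regular representation of $J[3]$. Restricting to a non-trivial eigenspace of $a$, we see that $\tau_z^3=1$ on $\HH^*(Y)^{J[3]}$. Being unipotent, $\tau_z$ acts trivially on this space, and so does $\Br$. By the first statement, this space consists of algebraic classes. But it is isomorphic to the cohomology of each component of $Y$, which therefore has no holomorphic form of positive degree.
\end{proof}

\section{Three Calabi--Yau sevenfolds}\label{secCY}

Let $N_*=\id{139,148,157,238,247,256,346}$ be the ideal of the thirty triples with sum at most $13$. We let $Y_i=Z(N_i)$, with the following ideals.
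\[
\begin{array}{clll}\toprule
i&N_*\setminus N_i&\text{blocks}&(d_1,\dots,d_9)\\ \midrule
1&139,\,157,\,238&1|2|34|56|7|8|9&(17,15,12,12,8,8,5,3,1)\\
2&139,\,157,\,148&12|3|4|56|7|8|9&(16,16,13,11,8,8,5,3,1)\\
3&139,\,157,\,247&1|2|3|4|56|78|9&(17,15,13,11,8,8,4,4,1)\\ \bottomrule
\end{array}
\]
The ideal $N_1=\id{129,148,247,256,346}$ defines the locus $Y_1$ of the introduction. We will also need $G=Z\id{129}$, the congruence of lines of $\omega$ studied in \cite{DFMR}. By Proposition \ref{smooth} and \eqref{canonical}, it is smooth of dimension seven, with $K_G=-3H_2$.

\begin{theorem}\label{CY}
The $Y_i$ are mutually birational Calabi--Yau sevenfolds. The variety $Y_1$ is a crepant resolution of a double cover of $G$, branched along a divisor in $|6H_2|$.
\end{theorem}

\begin{proof}
For the trivector \eqref{normal}, each $Y_i$ contains the coordinate flag. So it is smooth of dimension $34-27=7$ for every stable trivector. The table gives $\gamma_1=\dots=\gamma_9=19$ in each case, so the canonical bundle is trivial. By Proposition \ref{monodromy}, $Y_i$ is connected. Applying Lemma \ref{forget} to $N_*\setminus\{139,157\}$ with $k=3,1,7$ shows that the $Y_i$ are birational.

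We claim that the projection $Y_1\to G$ has degree two. We may suppose that $W_2$ is fixed, and that $\omega$ is general among the forms with $\omega(W_2,W_2,W)=0$. Then the $\omega_w$, for $w\in W_2$, form a general pencil of skew forms on the seven-dimensional space $W/W_2$. By Kronecker's classification, their kernels describe a twisted cubic, whose span is the unique four-dimensional subspace isotropic for the pencil. Condition $256$ forces $W_6/W_2$ to be this subspace. The same classification provides identifications
\[W_6/W_2=\Sym^3W_2,\qquad W_6^\perp=\Sym^2W_2,\]
under which $\omega_w$ becomes the derivation $\partial_w$ that kills $w$.

The three-form induced by $\omega$ on $W_6/W_2$ is general, so its kernel is spanned by a general binary cubic $x^3+y^3$. Condition $346$ says that $W_4/W_2$ contains this cubic. Condition $247$ says that the derivatives of the elements of $W_4/W_2$ lie in the plane $W_7^\perp$. Hence $W_7^\perp=\langle x^2,y^2\rangle$ and $W_4/W_2=\langle x^3,y^3\rangle$. Finally, condition $148$ says that for $w\in W_1$, the derivation $\partial_w$ maps $\langle x^3,y^3\rangle$ to the line $W_8^\perp$. There are exactly two solutions, $W_1=\langle x\rangle$ and $W_1=\langle y\rangle$. This proves the claim, and shows that $G$ is connected.

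Let $Y_1\to Y_0\to G$ be the Stein factorization. Then $Y_0$ is a normal double cover of a Fano manifold, so it is Gorenstein. Its canonical class is the image of that of $Y_1$, and is trivial. Thus $Y_1\to Y_0$ is crepant, $Y_0$ has canonical singularities, and the branch divisor $D$ belongs to $|-2K_G|$. It follows that
\[\HH^p(Y_1,\cO)=\HH^p(G,\cO)\oplus\HH^p(G,K_G)=0\quad\text{for }0<p<7.\]
The divisor $D$ is ample in $G$. Its copy in $Y_0$ is also ample, and contains the singular locus. The Lefschetz theorem \cite[Theorem 7.4]{Mi} yields $\pi_1(Y_0)=\pi_1(D)=\pi_1(G)=1$. Resolving canonical singularities does not change the fundamental group \cite{Ta}, so $Y_1$ is simply connected. These properties are birational invariants, hence hold for $Y_2$ and $Y_3$.
\end{proof}

\begin{remark}\label{models}
By Lemma \ref{forget}, the ideal $N_1\cup\{356\}$ also defines $Y_1$ (take $k=3$). The ideals $N_*\setminus\{148,157\}$ and $N_*\setminus\{148,157,238\}$ both define $Y_2$ (apply the lemma to the first one, with $k=1$ and $k=8$).
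\end{remark}

\section{Zero loci with trivial canonical bundle}\label{secClass}

Let $Y=Z_F(N)$ have a positive dimensional component with trivial canonical bundle. By Proposition \ref{monodromy}, $Y$ is connected. Its canonical bundle is then trivial for every stable trivector. Theorem B follows from Theorem \ref{CY} and the two theorems of this section.

\subsection{Loci with one-forms}

\begin{theorem}\label{irregular}
If $\HH^1(Y,\QQ)\neq0$, then $Y$ is isomorphic to $A$, $A\times A$ or $\Hilb^2(A)$.
\end{theorem}

\begin{proof}
Since $K_Y$ is trivial, we have $Y=(S\times J')/\Gamma$, where $S$ is a fiber of the Albanese map, $J'=\mathrm{Aut}^0(Y)$, and $\Gamma$ is the kernel of the isogeny $J'\to\mathrm{Alb}(Y)$; see \cite[\S8]{Ka}. The fiber $S$ is connected, with trivial canonical bundle. The group $\Gamma$ acts faithfully on it, and preserves its volume form. These data vary in families, and give a decomposition of variations of Hodge structures
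\[\HH^*(Y)=\wedge^*\HH^1(Y)\otimes R^*,\qquad R^*=\HH^*(S)^\Gamma,\quad R^1=0.\]

The monodromy permutes transitively the eighty non-trivial characters of $J[3]$. Hence $J[3]$ acts trivially on any local system of rank less than $80$ on $U$. This applies to $\HH^1(Y)$, since $b_1(Y)\le2\dim Y\le72$. For the same reason, $J[3]$ fixes the volume form of $Y$. Let $d=\dim S$. Then $E=(R^d)^{J[3]}$ contains the volume form of $S$.

By the monodromy theorem, $(\sigma-1)^2=0$ on $\HH^1(Y)$. By semisimplicity and Section \ref{braid}, $\HH^1(Y)$ is a sum of copies of the $P_i$. Proposition \ref{monodromy} excludes $P_0$, and the Hodge level excludes $P_2$. So $\HH^1(Y)=P_1^{\oplus r}$ with $r\ge1$. Let $\nu=\log\sigma$, and let $e$ be maximal such that $\nu^e\ne0$ on $E$. Then $\nu^{r+e}\ne0$ on $\wedge^*\HH^1(Y)\otimes E$, and Proposition \ref{monodromy} gives
\[r+e\le2.\]
If $d=0$, then $Y$ is an abelian variety. Since $\Br$ generates $\mathrm{End}\,\HH_1(J,\ZZ)$, the invariant lattice $\HH_1(Y,\ZZ)$ is isomorphic to $\HH_1(J,\ZZ)^{\oplus r}$. Thus $Y\simeq A^r$.

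Suppose that $d>0$. The volume form of $S$ does not come from $F$, so the monodromy of $E$ is not trivial. Hence $r=e=1$, and $E=\bigoplus P_i\otimes E_i$ for some constant Hodge structures $E_i$. Up to a twist, $E_i$ is the invariant part of $P_i\otimes E\subset\HH^*(Y)$, so it consists of algebraic classes. It follows that $E$ has level at most two, and $d=2$. Then $E=R^2=P_2\oplus E_0$, with $\dim E_0\le b_2(F)\le8$.

All invariant lattices in $P_1$ are homothetic. So $J'=J$ and $\Gamma=J[n]$ for some $n$. If $S$ were an abelian surface, the image of $\Gamma$ in $SL(\HH^{1,0}(S))$ would be cyclic, and non-trivial since $R^1=0$. But $J[n]$ has no such monodromy invariant quotient. Thus $S$ is a K3 surface. We have $n>1$ because $\dim R^2\le13$, and $n\le2$ by Nikulin's classification of abelian groups of symplectic automorphisms \cite{Ni}.

Since $\Hilb^2(A)=(\KU\times J)/J[2]$, where $\KU$ is the Kummer surface, the next lemma completes the proof.
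\end{proof}

\begin{lemma}
There is a $J[2]$-equivariant isomorphism $S\simeq\KU$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\Lambda_0$ be the second cohomology lattices of $S$ and $\KU$, and let $\Gamma_0$ be $J[2]$ acting on $\KU$ by translations. The invariant part of $\Lambda_0$ is $L(2)$, where
\[L=\HH^2(J,\ZZ)\oplus\ZZ\delta,\qquad\delta^2=-4,\]
and $2\delta$ is the sum of the sixteen exceptional curves \cite{GaS}. By \cite{Ni}, some isometry $\Lambda\simeq\Lambda_0$ conjugates $\Gamma$ to $\Gamma_0$. So $\Lambda^\Gamma=L'(2)$, with $L'\simeq L$. Let $\Pi\subset L'$ and $\Pi_0\subset L$ be the primitive sublattices that span $P_2$. The lattice $\Pi_0$ is the orthogonal of the polarization $\theta$ in $\HH^2(J,\ZZ)$. It is the sum of $\langle-2\rangle$ and two hyperbolic planes.

\smallskip\noindent\emph{Step 1: there is a monodromy equivariant Hodge isometry $\Pi\simeq\Pi_0$.} The Lie ring generated by the $\nu_{v_i}$ contains every $\nu_v$, and the transvection $1+\nu_v$ acts on $P_2$ as $1+\nu_v$. So $\Pi$ is invariant under $Sp_4(\ZZ)$. Up to sign, this group contains the reflections in the $(-2)$-vectors $\rho\in\Pi_0$ of divisibility one, and permutes these vectors transitively. They span $\Pi_0$. Rescaling $\Pi\subset P_2$ so that $(\Pi,\rho)=\ZZ$, we get $\Pi_0\subset\Pi\subset\Pi_0^\vee$.

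Hence $\Pi$ is isometric to $\Pi_0(k)$ or $\Pi_0^\vee(k)$, for some integer $k>0$. As $\Pi$ has corank two in a lattice with cyclic discriminant group, its discriminant group is generated by three elements. This forces $k=1$, and $\Pi_0^\vee$ is not integral.

\smallskip\noindent\emph{Step 2: this isometry extends to $L'\simeq L$.} The discriminant group of $L'$ is $\ZZ/4$, so $\Pi$ is not a direct summand. Its orthogonal is then even, indefinite, of rank two and discriminant eight, hence isometric to $\langle2\rangle\oplus\langle-4\rangle$. The discriminant form of this lattice has only one element of order two and square $1/2$. The gluing with $\Pi$ is therefore unique.

\smallskip\noindent\emph{Step 3: one such extension is induced by an isometry $g:\Lambda\to\Lambda_0$ conjugating $\Gamma$ to $\Gamma_0$.} Let $\cM\subset O(L)$ be the subgroup induced by the normalizer of $\Gamma_0$ in $O(\Lambda_0)$. The reflection $r_\theta$ is trivial on $\Pi_0$, so it suffices to prove that $O(L)=\cM\cup\cM r_\theta$.

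The group $\cM$ contains $-1$, the image of $SL_4(\ZZ)$, and every isometry that is trivial on the discriminant group $Q\simeq(\ZZ/2)^6\oplus\ZZ/8$ of $L(2)$. Up to sign, the elements of $Q$ with square $-1/8$ form three $SL_4(\ZZ)$-orbits:
\[\delta/8,\qquad u/2+\delta/8,\qquad u'/2+3\delta/8.\]
Here $u$ runs over the $35$ non-zero isotropic vectors of $\HH^2(J,\FF_2)$, and $u'$ over the $28$ non-isotropic ones. The switch of $\KU$, which exchanges nodes and tropes, normalizes $\Gamma_0$ and maps $\delta$ to $4\theta-3\delta$ \cite{Ko}. So the $\cM$-orbit of $\pm\delta/8$ has $29$ or $64$ elements. Since $29$ does not divide $|\mathrm{Aut}(Q)|$, it has $64$.

Modulo $\cM$, any element of $O(L)$ thus fixes $\delta/8$, and acts on $Q$ through $O_6^+(\FF_2)$. The image of $SL_4(\ZZ)$ has index two in this group, and $r_\theta$ represents the other coset. This proves our assertion.

\smallskip\noindent\emph{Step 4: conclusion.} The monodromy is trivial on the orthogonals of $\Pi$ in $L'$ and of $\Pi_0$ in $L$. So it changes $g$ by an isometry of $\Lambda_0$ that is trivial on $L(2)$. By the Torelli theorem, such an isometry comes from an automorphism preserving the sixteen exceptional curves. This automorphism lifts to $J$ and acts trivially on $\HH^2(J)$, so it belongs to $\Gamma_0$.

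The isomorphism $\Gamma\to\Gamma_0$ induced by $g$ therefore commutes with the monodromy. By Section \ref{braid}, it is the identity of $J[2]$. Finally, there is a unique element of the Weyl group, up to sign, which sends the image under $g$ of the K\"ahler cone of $S$ to that of $\KU$. By uniqueness it commutes with $\Gamma_0$, and the Torelli theorem yields the required isomorphism.
\end{proof}

\begin{remark}
We have $A=Z\id{159}$, the space $W_5$ being the kernel of $\omega_w$ for $w\in W_1$. A point of $Z\id{168,248}$ is a point of $T$, together with a point $[w]$ of the corresponding length two scheme, and $W_6$ is then the kernel of $\omega_w$ on $W_8$. This locus is therefore the blow-up of $A\times A$ along the diagonal.
\end{remark}

\subsection{Loci without one-forms}

\begin{lemma}\label{lines}
If $\HH^1(Y,\QQ)=0$, then $Y=Z(N)$ and $N\subset N_*\cup\{356\}$. Moreover, $\kappa_k=0$ in the following cases:
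\begin{itemize}
\item $k=2,4,5,7$;
\item $k=1$ if $139\notin N$, $\ k=8$ if $238\notin N$, and $k=6$ if $356\notin N$;
\item $k=3$ if $356\notin N$ and $\{139,238\}\not\subset N$.
\end{itemize}
\end{lemma}

\begin{proof}
If $m_k=0$ for a step $k$, then $Y$ is covered by lines. So $Y=Z(N)$.

If $N\not\subset N_*\cup\{356\}$, then by Lemma \ref{forbidden} it contains one of $149$, $158$, $167$, $257$, $347$, $248$. In the first three cases, $W_1$ is a point of $A$. In the next two, contraction gives a map $W_2\to\wedge^2(W_7/W_5)^\vee$ or $W_4\to\wedge^2(W_7/W_4)^\vee$. Its projectivized kernel is a non-empty linear space contained in $A$, hence a point. In the last case, we have a morphism to $T=\Hilb^2(A)$, which we compose with the sum. In all cases the bundle of complete flags over $Y$ maps to a torsor under $J$. The image is invariant under $J[3]$, so the map is not constant, and $\HH^1(Y,\QQ)\ne0$.

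For the listed values of $k$, the triples of $N\cup s_kN$ have sum at most $14$, and $239$ is not among them. If $149$ is not among them either, they all avoid the support of \eqref{normal}. Otherwise $k\in\{3,8\}$, and neither $248$ nor $347$ occurs. They then avoid the support of the trivector obtained from \eqref{normal} by exchanging $e_4$ and $e_5$. If $k$ is a step, for one of these two trivectors $Y$ contains the line obtained from the coordinate flag by moving $W_k$ between $W_{k-1}$ and $W_{k+1}$. The degree of $K_Y$ on this line is $\kappa_k$.
\end{proof}

\begin{theorem}
If $\HH^1(Y,\QQ)=0$, then $Y$ is isomorphic to $\KK$, $Y_1$, $Y_2$ or $Y_3$.
\end{theorem}

\begin{proof}
We use Lemma \ref{lines} throughout. The equality $\kappa_k=0$ means that $m_k$ is either zero or the sum of the sizes of the two adjacent blocks. In particular it implies $m_k\neq1$. Note also that for a step $k$, the class $H_k$ is not numerically trivial on $Y$. Otherwise $W_k$ would be constant, hence invariant under the Heisenberg group. We let $M=N_*\setminus N$.

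\smallskip\noindent\emph{Case 1: $356\in N$.} Then $3$ and $6$ are steps. Only $157$ can contribute to $m_5$, so $m_5=0$ and $157\notin N$.

If $4$ is a step, then $m_4=3$, so $N$ contains $147$, $148$ and $247$. Then $1,2,7,8$ are steps. From $m_7=2$ we get $238\notin N$. From $m_2=2$ we get $129\in N$ and $139\notin N$. So $N=N_1\cup\{356\}$, and $Y\simeq Y_1$ by Remark \ref{models}.

If $4$ is not a step, $N$ consists of $\id{356}$ and of triples $12c$, $13c$, $23c$ with $c\ge7$. Let $x\ge y\ge z$ be their respective numbers. As in Section \ref{secKummer}, $H_3=H_6$. Suppose that $y\le2$ and $z\le1$. Then $\gamma_i$ is constant on $\{1,2,3\}$ and on $\{7,8,9\}$, and averaging over these sets gives
\[K_Y=(\kappa_3+\kappa_6)H_3=\Big(\frac{x+y+z}3-2\Big)H_3.\]
So $(x,y,z)=(3,2,1)$ and $m_2=1$, a contradiction. In the remaining cases, $m_2\ne1$ and $m_7\ne1$ leave only $(2,2,2)$, $(3,3,0)$ and $(3,3,2)$. The corresponding conditions say that the non-zero map $\wedge^2W_3\to W_6^\perp$ has rank one. The flag records its image, its kernel, or both. In all three cases $Y\simeq Z\simeq\KK$.

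\smallskip\noindent\emph{Case 2: $356\notin N$, and $139,238\in N$.} Then $1,3,8$ are steps, and $\gamma_4=\dots=\gamma_8$. Let $n\le12$ be the number of triples $abc\in N$ with $b\ge4$, and let $\ell$ be the size of the block containing $8$. Averaging gives
\[d_8-3=2n/5+\ell-5.\]
The left hand side is $1$ if $148\in N$, and $0$ otherwise. So $n\in\{0,5,10\}$.

If $n=0$, then $K_Y=-2H_1+2H_3-5H_8$. Since $\omega(W_2,W_3,W)$ never vanishes, we have $H_3=H_1+H_8$, and $K_Y=-3H_8$ is not trivial.

If $n=5$, either $\ell=3$ and $148\notin N$, which forces $n\le3$, or $\ell=4$ and $148\in N$, which forces $n=4$. Both are absurd.

So $n=10$ and $|M|=2$. If $148\in N$, then $\ell=2$, so $M=\{157,247\}$ and $m_2=1$. Hence $148\in M$. The other element of $M$ is one of $157,247,256,346$, and $m_2\in\{0,2\}$ selects $157$. By Remark \ref{models}, $Y\simeq Y_2$.

\smallskip\noindent\emph{Case 3: $356\notin N$, and $\{139,238\}\not\subset N$.} At most one $\kappa_k$ can be non-zero, so they all vanish, and $\gamma_i$ is constant. Let $t$ be the size of the last block. Computing $\sum\gamma_i$ and $\sum(5-i)\gamma_i$, we find
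\begin{equation}\label{sums}
|N|=3(9-t+d_9),\qquad\sum_{abc\in M}(15-a-b-c)=4+\sum_{\text{blocks }B}\binom{|B|+1}{3}.
\end{equation}
For the second identity, note that $\sum(15-a-b-c)$ equals $124$ over $N_*$, and $120-\sum\binom{|B|+1}3$ over $N$.

We have $d_9\le\min\big(2,\binom{9-t}2\big)$, and exactly $td_9$ triples of $N$ meet the last block. So $|N|\le\binom{9-t}3+td_9$, which contradicts \eqref{sums} for $t\ge4$. If $t=3$, then $N$ contains all the eighteen triples of $\id{256,346}$, and $m_4=1$. Hence $t\le2$. By \eqref{sums}, the number of triples of $M$ that do not meet the last block is $4-2d_9$ if $t=1$, and $3-d_9$ if $t=2$.

Suppose that a block contains three consecutive indices. Since $N\subset N_*$ is invariant under their permutations, $M$ contains the following triples.
\[
\begin{array}{ll@{\qquad}ll}\toprule
1,2,3:&147,156,157,247,256&4,5,6:&147,157,247,345,346\\
2,3,4:&237,247,256,238&5,6,7:&156,157,256,345,346\\
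3,4,5:&237,247,346,138,148,238&6,7,8:&156,157,246,247,256,346\\ \bottomrule
\end{array}
\]
The previous count only allows the indices $2,3,4$, or the indices $3,4,5$ with $t=2$. In both cases the table lists all the triples of $M$ that do not meet the last block. We find $m_5=1$ in the first case. In the second one $m_5=2$, although an adjacent block has size at least three. Both contradict $\kappa_5=0$.

So all blocks have size at most two. Let $j\le4$ be the number of blocks of size two. By \eqref{sums}, $|M|$ is a positive multiple of three and $2|M|\le4+j$. Thus $|M|=3$, $j\ge2$ and $t=d_9$. If $k$ is not a step, $M$ contains the set $C_k$ below:
\[
\begin{array}{ll}
C_1=\{139,148,157\},&C_2=\{247,256\},\\
C_3=\{139,238\},&C_4=\{148,247,346\},\\
C_5=\{157\},&C_6=\{256,346\},\\
C_7=\{157,247\},&C_8=\{148,238\}.
\end{array}
\]
If $t=d_9=1$, then $M$ contains $139$ and two of $C_1,\dots,C_7$. These must be $C_5$ and one of $C_3,C_1,C_7$, which gives $N_1$, $N_2$ or $N_3$. If $t=d_9=2$, then $M$ contains $C_8$ and another $C_k$, but not $139$. So $M=\{148,157,238\}$, and $Y\simeq Y_2$ by Remark \ref{models}.
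\end{proof}

\begin{thebibliography}{DFMR}\small
\bibitem[ABGR]{ABGR} D. Agostini, P. Beri, F. Giovenzana, \'A. D. R\'ios Ortiz, \emph{Coble duality for Jacobian Kummer fourfolds}, arXiv:2505.14490.
\bibitem[BBFM]{BBFM} V. Benedetti, M. Bolognesi, D. Faenzi, L. Manivel, \emph{Hecke cycles on moduli of vector bundles and orbital degeneracy loci}, arXiv:2310.06482.
\bibitem[BMT]{BMT} V. Benedetti, L. Manivel, F. Tanturri, \emph{The geometry of the Coble cubic and orbital degeneracy loci}, arXiv:1904.10848.
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[CVX]{CVX} T.-H. Chen, K. Vilonen, T. Xue, \emph{Springer correspondence for the split symmetric pair in type $A$}, arXiv:1608.06034.
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[DFMR]{DFMR} P. De Poi, D. Faenzi, E. Mezzetti, K. Ranestad, \emph{Fano congruences of index $3$ and alternating $3$-forms}, Ann. Inst. Fourier 67 (2017).
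\bibitem[DJ]{DJ} R. Dipper, G. James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. 52 (1986).
\bibitem[FR]{FR} T. Fisher, L. Radi\v cevi\'c, \emph{Visible $3$-torsion in the Tate--Shafarevich group of a genus $2$ Jacobian}, arXiv:2612.31660.
\bibitem[GGM]{GGM} A. Galligo, M. Granger, Ph. Maisonobe, \emph{$\mathcal D$-modules et faisceaux pervers dont le support singulier est un croisement normal}, Ann. Inst. Fourier 35 (1985).
\bibitem[GaS]{GaS} A. Garbagnati, A. Sarti, \emph{Kummer surfaces and K3 surfaces with $(\ZZ/2\ZZ)^4$ symplectic action}, arXiv:1305.3514.
\bibitem[GRS]{GRS} F. Giovenzana, A. Rojas, J. Song, \emph{A locally complete family of Kummer type hyperk\"ahler fourfolds}, arXiv:2611.16593.
\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory 10 (2006).
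\bibitem[Gr]{Gr} M. Grinberg, \emph{A generalization of Springer theory using nearby cycles}, Represent. Theory 2 (1998).
\bibitem[GS]{GS} L. Gruson, S. Sam, \emph{Alternating trilinear forms on a $9$-dimensional space and degenerations of $(3,3)$-polarized Abelian surfaces}, arXiv:1301.5276.
\bibitem[GSW]{GSW} L. Gruson, S. Sam, J. Weyman, \emph{Moduli of Abelian varieties, Vinberg $\theta$-groups, and free resolutions}, arXiv:1203.2575.
\bibitem[Ka]{Ka} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).
\bibitem[Ko]{Ko} S. Kond\=o, \emph{The automorphism group of a generic Jacobian Kummer surface}, J. Algebraic Geom. 7 (1998).
\bibitem[Mi]{Mi} J. Milnor, \emph{Morse theory}, Princeton University Press, 1963.
\bibitem[Ni]{Ni} V. Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979).
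\bibitem[RS]{RS} E. Rains, S. Sam, \emph{Invariant theory of $\bigwedge^3(9)$ and genus $2$ curves}, arXiv:1702.04840.
\bibitem[RT]{RT} B. Romano, J. Thorne, \emph{$E_8$ and the average size of the $3$-Selmer group of the Jacobian of a pointed genus-$2$ curve}, arXiv:1804.07702.
\bibitem[Ta]{Ta} S. Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003).
\bibitem[VE]{VE} \`E. Vinberg, A. \`Elashvili, \emph{A classification of the three-vectors of nine-dimensional space}, Trudy Sem. Vektor. Tenzor. Anal. 18 (1978).
\bibitem[Xu]{Xu} T. Xue, \emph{Cuspidal character sheaves on graded exceptional Lie algebras: stable gradings}, arXiv:2605.21039.
\end{thebibliography}

\end{document}
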